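# $\mathcal R$-Operators for Noncompact Spin Chains with Orthogonal, Symplectic, $E_6$ and $E_7$ Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Yang–Baxter equation for unitary representations of a complex simple Lie group $G$ of any type except $G_2$, $F_4$, $E_8$. Unitary $G$-invariant solutions are constructed for the degenerate principal series on all cominuscule flag varieties, on certain two-step flag varieties of $Spin(2n,\mathbb C)$ and $E_6$, and on all flag varieties of $SL(N,\mathbb C)$. The three spaces in the equation may belong to different varieties. Each solution is a product of explicit Fourier-type operators, which we prove to satisfy the relations of the permutation group.

## 1 Introduction

Integrable spin chains with infinite-dimensional quantum spaces are built from solutions of the Yang–Baxter equation (YBE) that are integral operators. For $SL(2,\mathbb C)$ such an $\mathcal R$-operator was found in [1]. Using the factorization proposed in [2], Derkachov and Manashov [3] obtained it for the principal series of $SL(N,\mathbb C)$, as a product of operators that permute the parameters of two Lax matrices. They developed this further in [4].

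Less is known for other groups. Chicherin, Derkachov and Isaev [5] treated scalar representations of $SO(n+1,1)$, and representations with spin for $n=4$. Neretin [6] justified the rank-one constructions as identities between unitary operators, and Gahramanov and Karakuş [7] gave a version for $GL_2(\mathbb Q_p)$. Spinorial and metaplectic $\mathcal R$-operators were studied in [8]. Lax operators attached to minuscule coweights are also known [9, 10], but one of their two spaces is finite-dimensional. We know of no $\mathcal R$-operator for two degenerate principal series on a general Lagrangian Grassmannian or spinor variety, or for an exceptional group.

Here we extend the result of [3] to every simply connected complex simple group $G$ that has a cominuscule parabolic subgroup, that is, a maximal parabolic subgroup with abelian unipotent radical. Consider the following subgroups:

- cominuscule parabolic subgroups, for which $G/P$ is a Grassmannian, a quadric, a Lagrangian Grassmannian, a spinor variety, the Cayley plane or the Freudenthal variety;
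- intersections of two standard cominuscule parabolic subgroups;
- arbitrary parabolic subgroups of $SL(N,\mathbb C)$.

**Theorem.** *Let $\mathbb V_1,\mathbb V_2,\mathbb V_3$ be induced from arbitrary unitary characters of three such subgroups of $G$, not necessarily conjugate. There are explicit unitary $G$-invariant operators $\mathcal R_{ij}(u)$ on $\mathbb V_i\otimes\mathbb V_j$, depending only on these two representations and on a unitary character $u$ of $\mathbb C^\times$, such that*

$$\mathcal R_{12}(u-v)\,\mathcal R_{13}(u)\,\mathcal R_{23}(v)=\mathcal R_{23}(v)\,\mathcal R_{13}(u)\,\mathcal R_{12}(u-v).\tag{1.1}$$

*For equal representations $\mathcal R(0)$ is the permutation. For any two cominuscule varieties $\mathcal R$ solves Drinfeld's linear equation (4.2).*

We prove (1.1) for a larger family of representations, labelled by words. For the Borel subgroup of $SL(N,\mathbb C)$ one recovers the operator of [3]. The main difficulty is the braid relation, since the elementary operators no longer act on one variable. We show that a Fourier transform turns it into the product formula for the Knapp–Stein operators [11] of a smaller reductive group. The argument is the same in all types.

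Several ideas are borrowed. The use of parameter permutations is due to [2, 3]. Our configuration spaces are modelled on the minuscule polygon spaces of [12]. Normalizing intertwiners by Fourier coefficients goes back to Shahidi [13], and partial Fourier transforms were used to simplify Knapp–Stein operators in [14]. Identity (2.5) is a version of root exchange, see [15].

Section 2 introduces the representations and a normalized intertwining operator. In Section 3 we define the exchange operators, prove their relations and deduce the YBE. Section 4 treats factorization, Drinfeld's equation and examples.

## 2 Degenerate principal series representations

We identify $\mathfrak g$ with $\mathfrak g^*$ by the invariant form for which long roots have square $2$, and put $\psi(\xi,z)=\exp\big(2i\operatorname{Re}(\xi,z)\big)$. Unitary characters of $\mathbb C^\times$ are written
$$[t]^u=t^u\,\bar t^{\,\bar u},\qquad u-\bar u\in\mathbb Z,\qquad u^*+\bar u=0,$$
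and only the holomorphic parameter is displayed. Induction is always normalized.

A *grading element* is a semisimple $a\in\mathfrak g$ such that the eigenvalues of $\operatorname{ad}a$, called *degrees*, lie in $\{0,\pm1\}$. The vectors of nonnegative degree form the Lie algebra of a parabolic subgroup $P_a$. We write $Z(a,b,\dots)$ for centralizers.

The dominant grading elements are $0$ and the minuscule coweights. They form a set of representatives of the group $\Pi$ of coweights modulo coroots, so conjugacy classes of grading elements are labelled by $\Pi$. The form $(a,\cdot)$ is zero or conjugate to a fundamental weight. In the corresponding $G$-module, $P_a$ preserves a line $\ell_a$ and acts on it by a character $p\mapsto p^a$.

A *word* is a sequence of letters
$$A=\big((\lambda_1,u_1),\dots,(\lambda_n,u_n)\big),\qquad \lambda_k\in\Pi,\qquad \lambda_1+\dots+\lambda_n=0,$$
where the $u_k$ are unitary characters. Let $X_A$ be the variety of sequences $(P_0,\dots,P_n)$ such that $P_k$ has class $\lambda_1+\dots+\lambda_k$ and each $P_{k-1}\cap P_k$ is parabolic. Thus $P_0=P_n=G$. The variety $X_A$ is a tower of bundles of flag varieties, so it is smooth and irreducible.

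Let $\mathbb V_A$ be the space of square integrable half-densities $\Phi$ on $X_A$ that depend also on nonzero vectors $\eta_k\in\ell_{P_k}\otimes\ell_{P_{k-1}}^{-1}$, with
$$\Phi(\dots,t\eta_k,\dots)=[t]^{u_k}\,\Phi(\dots,\eta_k,\dots).$$
This is a unitary representation of $G$. It depends only on the differences $u_k-u_{k+1}$, and concatenation of words gives
$$\mathbb V_{AB}=\mathbb V_A\otimes\mathbb V_B.\tag{2.1}$$

The classes $(\lambda,-\lambda)$ and $(\lambda,\lambda'-\lambda,-\lambda')$ give the first two families in the Theorem. For $SL(N,\mathbb C)$ one has $\Pi=\mathbb Z/N$, and a composition of $N$ gives the corresponding flag variety. In each case all unitary inducing characters occur.

### 2.1 Chains and frames

A *chain* is a sequence $(a_0,\dots,a_m)$ of commuting grading elements such that no vector has degrees $(1,-1)$ with respect to two neighbours. This condition says that each $P_{a_{k-1}}\cap P_{a_k}$ is parabolic. The *steps* $\mu_k=a_k-a_{k-1}$ are again grading elements.

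The chains $(a,x)$ of given classes form one $G$-orbit, with connected stabilizer $Z(a,x)$. This group acts by the same character on both sides of
$$\ell_x\otimes\ell_a^{-1}\simeq\ell_{x-a}.$$
We fix such an equivariant isomorphism for each pair of classes. A *frame* is a chain together with nonzero vectors $\eta_k\in\ell_{\mu_k}$.

Any at most four consecutive subgroups $P_k$ come from a chain, because two parabolic subgroups, here $P_k\cap P_{k+1}$ and $P_{k+2}\cap P_{k+3}$, share a maximal torus. Hence $G$ has finitely many orbits on such sequences, and exactly one is open. The chains giving the open orbit are called *generic*. They are all conjugate, by the conjugacy of maximal tori in the stabilizer. Moreover,

$$\textit{a chain is generic if and only if, for every root, the positions of degree $1$ form an interval.}\tag{2.2}$$

Indeed, the dimension of the tower is the total number of maximal runs of $1$'s, summed over all roots. The dimension of the orbit is the number of roots having at least one run.

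### 2.2 Intertwining operators

Let $M\subset G$ be a connected reductive subgroup. Let $\mathfrak m=\mathfrak m_{-1}+\mathfrak m_0+\mathfrak m_1$ be graded by an element $x$, and let $\chi$ be a unitary character of $Z_M(x)$. We denote by $I(x,\chi)$ the induced representation on functions with $\varphi(gp)=\chi(p)\delta(p)^{1/2}\varphi(g)$. Here $p$ lies in the parabolic subgroup with Lie algebra $\mathfrak m_0+\mathfrak m_1$, and $\delta^{1/2}$ is the half-density factor.

Every $d\in\mathfrak m_1$ lies in an $\mathfrak{sl}_2$-triple $(d,h,d^-)$ with $h\in\mathfrak m_0$ and $d^-\in\mathfrak m_{-1}$ (we allow the zero triple). The triple is unique up to the stabilizer of $d$ in $Z_M(x)$, and $Z_M(x)$ has finitely many orbits on $\mathfrak m_1$ [16]. Call $d$ *maximal* if no nonzero vector of $\mathfrak m_1$ commutes with its triple. By $\mathfrak{sl}_2$-theory this means $[\mathfrak m_0,d]=\mathfrak m_1$, so maximal triples exist and are conjugate. Fix one and put
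$$w=e^{d}e^{-d^-}e^{d},\qquad \tilde x=h-x,\qquad\tilde\chi(l)=\chi(w^{-1}lw).$$
Since $x-h/2$ commutes with the triple, $wx=-\tilde x$.

A vector of $(x,\tilde x)$-degree $(1,-1)$ would commute with the triple, so there is none. Let $\mathfrak p,\mathfrak q,\mathfrak z$ be the subspaces of degrees $(-1,0)$, $(0,-1)$, $(-1,-1)$. Set $N=\exp(\mathfrak p+\mathfrak q+\mathfrak z)$ and $L=Z_M(x,\tilde x)$. The orbit $Ld$ is open in $\mathfrak z^*$. For $\xi\in Ld$ the form $(\xi,[p,q])$ pairs $\mathfrak p$ and $\mathfrak q$ nondegenerately.

We realize $I(x,\chi)$ on $L^2(\mathfrak p+\mathfrak z)$ and $I(\tilde x,\tilde\chi)$ on $L^2(\mathfrak q+\mathfrak z)$. A hat denotes the Fourier transform in $\mathfrak z$ with kernel $\psi(\xi,z)$. Define
$$\widehat{U\varphi}(q,\xi)=c(\xi)\,\frac{\chi(l)}{\tilde\chi(l)}\int_{\mathfrak p}\widehat\varphi(p,\xi)\,\psi\big(\xi,[p,q]\big)\,dp,\qquad \xi=ld,\tag{2.3}$$
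where $c(\xi)>0$ makes the transform in $p$ unitary. The stabilizer of $d$ in $L$ commutes with $w$, so $\chi(l)/\tilde\chi(l)$ depends only on $\xi$. Thus $U$ is unitary.

Let $\mathcal S$ be the dense space of those $\varphi$ for which $\widehat\varphi$ is a Schwartz function with $\xi$-support compact in $Ld$. It is stable under $LN$, and $U$ maps it onto the analogous space. We write $\doteq$ for equality up to a fixed positive constant. For $\varphi\in\mathcal S$, formula (2.3) is equivalent to
$$\int_{\mathfrak z}(U\varphi)(ge^{r})\,\psi(d,r)\,dr\doteq\int_{\mathfrak p+\mathfrak z}\varphi(ge^{r})\,\psi(d,r)\,dr,\qquad g\in LN.\tag{2.4}$$
To see this, take $g=e^ql$, move $l$ to the right and use $e^qe^p=e^{p+[q,p]}e^q$. The Jacobians and half-density factors combine to $|\det_{\mathbb R}l|_{\mathfrak p+\mathfrak q}|^{-1/2}\doteq c(ld)$. Both sides transform in the same way under right multiplication of $g$ by $\exp(\mathfrak p+\mathfrak z)$, which gives all $g\in LN$.

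*The operator $U$ commutes with $M$, and both representations are irreducible.* By (2.4), $U$ commutes with $LN$. The restrictions to $LN$ are already irreducible: an operator commuting with $N$ is multiplication by a function of $\xi$ by the Stone–von Neumann theorem, and $L$-invariance makes this function constant. Next, $I(\tilde x,\tilde\chi)\simeq I(-x,\chi)$ by right translation by $w$. Also $I(-x,\chi)\simeq I(x,\chi)$, since they have the same distribution character [17, Ch. X]. By Schur's lemma $U$ is a multiple of the resulting $M$-equivalence.

We need an extension of (2.4). Let $\beta\in\mathfrak l$ be semisimple with real eigenvalues and commute with the triple. With subscripts referring to eigenvalues of $\beta$, for $\varphi\in\mathcal S$ and $g\in LN$ we have
$$\int_{\mathfrak q_{>0}+\mathfrak z_{\ge0}}(U\varphi)(ge^{r})\,\psi(d,r)\,dr\doteq\int_{\mathfrak p_{\ge0}+\mathfrak z_{\ge0}}\varphi(ge^{r})\,\psi(d,r)\,dr.\tag{2.5}$$

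It suffices to take $g=1$. By Fourier inversion, integration over $\mathfrak z_{\ge0}$ becomes integration over $\xi\in d+(\mathfrak z^*)_{>0}$. This affine space is the orbit of $d$ under $\exp\mathfrak l_{>0}$: the orbit is open in it, and orbits of unipotent groups are closed. On this orbit $\chi/\tilde\chi=1$ and $c$ is constant. The group $\exp\mathfrak l_{>0}$ preserves $\mathfrak q_{>0}$, $\mathfrak p_{\ge0}$ and their measures. So for all these $\xi$, integrating (2.3) over $\mathfrak q_{>0}$ gives the same constant times the integral of $\widehat\varphi$ over the annihilator $\mathfrak p_{\ge0}$. This proves (2.5).

## 3 $\mathcal R$-operator

### 3.1 Exchange operators

We now define a unitary operator $\mathbb U_k:\mathbb V_A\to\mathbb V_{A'}$, where $A'$ is obtained by interchanging the letters in positions $k$ and $k+1$. It acts on $P_k,\eta_k,\eta_{k+1}$ with all other variables fixed.

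Let $(a,x,b)$ be a generic chain with steps $\mu_1,\mu_2$ and parameters $u_1,u_2$. By (2.2), the possible nonzero degrees are, up to sign,
$$(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,0),\ (0,1,1),\ (1,1,1),\ (1,0,-1).$$
The substitution $x\mapsto a+b-x$ preserves this list up to sign. Hence $(a,a+b-x,b)$ is a generic chain, with the steps interchanged.

The unipotent radical of $P_a\cap P_b$ lies in $P_x$. So the middle subgroup runs over a flag variety of $M=Z(a,b)$, and the space of sections on this fibre is $I(x,\chi)$ with $\chi(l)=[l^{\mu_1}]^{u_1}[l^{\mu_2}]^{u_2}$. Choose a maximal triple for $(M,x)$. To the frame $(a,x,b;\eta_1,\eta_2)$ assign the frame
$$\big(a,\tilde x,b;\ w^{-1}\eta_2,\ w\eta_1\big),\qquad \tilde x=w(a+b-x)=a+b-x+h.\tag{3.1}$$
It identifies the sections on the new fibre with $I(\tilde x,\tilde\chi)$. We let $\mathbb U_k$ act on each generic fibre by (2.3). The multiplier there is now
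$$\chi(l)/\tilde\chi(l)=[\Delta(\xi)]^{u_1-u_2},\qquad \Delta(ld)=l^h,\tag{3.2}$$
where $l^h$ is the character of $L$ with differential $(h,\cdot)$.

Any two choices of frame and triple differ by an element of $P_a\cap P_b$ and a rescaling of the $\eta_i$. Neither changes the operator. So $\mathbb U_k$ is well defined, unitary and $G$-invariant. It has the following further properties.

**(a)** $\mathbb U_k\mathbb U_k=1$. The same triple is maximal for $\tilde x$, the rule (3.1) is an involution, and (2.3) in the reverse direction is the inverse transform.

**(b)** $\mathbb U_k\mathbb U_j=\mathbb U_j\mathbb U_k$ for $|k-j|>1$. These operators act on different variables, and neither moves the neighbours on which the other depends.

**(c)** $\mathbb U_k=1$ if the two letters are equal. In this case $x$ and $\tilde x$ are $M$-conjugate and dominant for a common Borel subgroup of $M$, so they coincide. If we take $\eta_2=w\eta_1$, the two frames coincide and (2.3) is the identity.

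**(d)** A common shift of all parameters by $t$ multiplies $\mathbb U_k$ by a constant phase. Indeed, (3.2) is unchanged. The images of $\eta_1\otimes\eta_2$ and $w^{-1}\eta_2\otimes w\eta_1$ in $\ell_b\otimes\ell_a^{-1}$ differ by a number $\gamma$ depending only on the classes, and the phase is $[\gamma]^{\pm t}$.

### 3.2 Permutation group and the braid relation

The remaining relation of the permutation group is
$$\mathbb U_k\mathbb U_{k+1}\mathbb U_k=\mathbb U_{k+1}\mathbb U_k\mathbb U_{k+1}.\tag{3.3}$$
Both sides move only $P_k$ and $P_{k+1}$. We therefore fix a generic chain $(a,x,y,b)$ and work on the fibre over $(P_a,P_b)$. The group $\Gamma=P_a\cap P_b$ has an open orbit on this fibre, so sections are functions $\varphi$ on $\Gamma$. We number the three letters $1,2,3$ and call the two operators $\mathbb U_1,\mathbb U_2$. Degrees written as quadruples refer to $(a,x,y,b)$.

**Step 1. Frames for the six orderings.** Let $f_1$ be maximal among vectors of degree $(0,1,0,-1)$, in the sense of Section 2.2 applied to $Z(a,y,x+b)$. Likewise let $f_2$ be maximal among vectors of degree $(-1,0,1,0)$. Denote the associated elements by $h_i,f_i^-,w_i$. The two triples commute, because the degrees of their brackets cannot occur in a chain. The steps can therefore be written
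$$\mu_1=\theta_1+\tfrac12(h_1+h_2),\qquad\mu_2=\theta_2+\tfrac12(h_2-h_1),\qquad\mu_3=\theta_3-\tfrac12(h_1+h_2),\tag{3.4}$$
with all $\theta_i$ commuting with both triples. For an ordering $\sigma=(i,j,k)$, let $C_\sigma$ be the sequence from $a$ to $b$ whose steps are given by (3.4) with $\theta_i,\theta_j,\theta_k$ in place of $\theta_1,\theta_2,\theta_3$.

*Each $C_\sigma$ is a generic chain for which $f_1$ and $f_2$ are maximal.* By induction and left–right symmetry, it suffices to check the interchange of the first two letters. This replaces $x$ by $x'=w_1(a+y-x)$. The chain $(a,x',y)$ is generic by Section 3.1. The absence of degrees $(1,*,0,1)$ and the maximality of $f_2$ are conditions that do not involve $x$.

Now take a vector of new degree $(0,1,0,\pm1)$ that commutes with the first triple. Its old degree is $(0,-1,0,\pm1)$. For the upper sign it vanishes by maximality of $f_1$, and for the lower sign by (2.2). The lower sign shows that $f_1$ is still maximal. Every vector of degree $(0,1,0,1)$ commutes with the first triple, since its brackets with $f_1$ and $f_1^-$ would have an entry $2$. So this degree does not occur, and the new chain is generic.

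Choose nonzero $\eta_i$ in the line attached to $\theta_i+\frac12(h_1+h_2)$, and give $C_{(i,j,k)}$ the frame
$$(\eta_i,\ w_1\eta_j,\ w_2w_1\eta_k).\tag{3.5}$$

**Step 2. Fourier transform.** Write $\Gamma=Z(a,b)\ltimes V$, with $V$ the unipotent radical. Let $x,y$ now denote the middle elements of $C_\sigma$, and put $S_\sigma=Z(a,b)\cap P_x\cap P_y$. The quotient $V/(V\cap P_x\cap P_y)$ is the vector group $\mathfrak a_1+\mathfrak a_2$, where $\mathfrak a_1$ and $\mathfrak a_2$ have degrees $(0,-1,0,1)$ and $(1,0,-1,0)$.

The element $f=f_1+f_2$ defines a character $\psi_f$ of this quotient. Its $S_\sigma$-orbit in the dual space is open. Indeed, maximality gives $\mathfrak a_i^*=[f_i,[f_i^-,\mathfrak a_i^*]]$, and $[f_i^-,\mathfrak a_i^*]$ commutes with the other triple. Put
$$(W_\sigma\varphi)(g)=\int_{\mathfrak a_2}\int_{\mathfrak a_1}\varphi(ge^{r_2}e^{r_1})\,\psi(f_1,r_1)\,\psi(f_2,r_2)\,dr_1\,dr_2.\tag{3.6}$$
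Replacing $g$ by $gs$, $s\in S_\sigma$, gives the Fourier transform at $sf$, up to the inducing character and a Jacobian. By Plancherel's theorem, $W_\sigma$ is therefore unitary after a positive normalization. Its image is the representation of $\Gamma$ induced from $S_{\sigma,f}V$, where $S_{\sigma,f}$ is the stabilizer of $f$.

Let $K$ be the centralizer of $a$, $b$ and both triples. It is reductive, possibly disconnected. The stabilizer of $f$ in $Z(a,b)$ is $K\ltimes V_f$, where $V_f$ is unipotent and has positive weights for $h_1+h_2$.

We claim that $V_f\subset S_\sigma$. Take a homogeneous vector in the Lie algebra of this stabilizer with $x$-degree or $y$-degree $-1$. Its brackets with $f_1^-$ and $f_2^-$ have degrees that cannot occur. So it commutes with both triples and has weight zero. This proves the claim, and $S_{\sigma,f}=(S_\sigma\cap K)V_f$.

On $\mathfrak k$ the elements $\theta_1,\theta_2,\theta_3$ have degrees in $\{0,\pm1\}$ with sum zero. Hence
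$$\mathfrak k=\operatorname{Lie}L_K+\sum_{i\ne j}\mathfrak k_{ij},$$
where $L_K$ is their centralizer in $K$, and $\theta_i=1$, $\theta_j=-1$ on $\mathfrak k_{ij}$. For $\sigma=(i,j,k)$, the group $S_\sigma\cap K$ is the parabolic subgroup with Levi factor $L_K$ and nilradical $\mathfrak k_{ij}+\mathfrak k_{jk}+\mathfrak k_{ik}$. Since $L_K$ commutes with $w_1$ and $w_2$, its character $\chi_K$ defined by (3.5) is independent of $\sigma$. Thus the image of $W_\sigma$ is
$$\operatorname{Ind}_{KV_fV}^{\Gamma}\Big(\operatorname{Ind}_{S_\sigma\cap K}^{K}\chi_K\otimes\psi_f\Big).\tag{3.7}$$
The ordering enters only through the choice of a parabolic subgroup of $K$ with Levi factor $L_K$.

**Step 3. The transformed exchange operators.** Let $M_{ij}$ be the semisimple group generated by $\exp\mathfrak k_{ij}$ and $\exp\mathfrak k_{ji}$. *In the realization (3.7), the exchange of adjacent letters $i,j$ acts along the cosets $gM_{ij}$, by a unitary intertwiner $U_{ij}$ between the representations of $M_{ij}$ induced from its two opposite parabolic subgroups. This intertwiner does not depend on whether the third letter stands to the left or to the right.*

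Consider $\mathbb U_1$ on $C_{(1,2,3)}$, so that $M=Z(a,y)$. The vectors of degree $(0,\pm1,0,0)$ commute with $\mathfrak a_2$ and with the second triple, for degree reasons. Those that also commute with the first triple form $\mathfrak k_{12}$ and $\mathfrak k_{21}$. Choose a maximal $d^\circ\in\mathfrak k_{12}$, and mark the objects of Section 2.2 for $M_{12}$ by a circle.

The sum $d=f_1+d^\circ$ is maximal for $(M,x)$. Indeed, a vector of $\mathfrak m_1$ is killed by both $f_1$ and $d^\circ$, so its weights for $h_1$ and $h^\circ$ are nonnegative. If it commutes with the sum of the two triples, it therefore commutes with each. Its components of $b$-degree $-1$ and $0$ then vanish by maximality of $f_1$ and $d^\circ$, and there are no others.

With this choice $w=w_1w^\circ$. The rule (3.1) produces the frame (3.5) of $C_{(2,1,3)}$ translated by $w^\circ$, except that $\eta_2$ is multiplied by the eigenvalue $\varepsilon=\pm1$ of $(w^\circ)^{-2}$ on it. Let $\tilde\varphi$ be $\mathbb U_1\varphi$ written in this frame. Let $W'$ denote the inner integration in (3.6), taken in the respective frame.

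We apply (2.5) with $\beta=b+h_1/2$. On $\mathfrak p+\mathfrak q+\mathfrak z$ the $b$-degree is $0$ or $1$, since both chains are generic. This space is killed by $f_1^-$ and $(d^\circ)^-$. So the weights of $h_1$ and $h^\circ$ on it are nonpositive, with sum $-1$ on $\mathfrak p+\mathfrak q$ and $-2$ on $\mathfrak z$. It follows that:

- if $b=1$, then $\beta\ge0$, with equality only inside $\mathfrak z$;
- if $b=0$, then $\beta\le0$, with equality exactly on the vectors commuting with the first triple.

Therefore
$$\mathfrak p_{\ge0}+\mathfrak z_{\ge0}=(\mathfrak p+\mathfrak z)_{b=1}+\mathfrak p^\circ+\mathfrak z^\circ,\qquad\mathfrak q_{>0}+\mathfrak z_{\ge0}=(\mathfrak q+\mathfrak z)_{b=1}+\mathfrak z^\circ.$$
The parts with $b=1$ are the spaces $\mathfrak a_1$ of the two chains. On one fibre of $\mathbb U_1$, for $\varphi\in\mathcal S$ and $g\in LN\cap P_b$, identity (2.5) thus reads
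$$\int_{\mathfrak z^\circ}(W'\tilde\varphi)(ge^r)\,\psi(d^\circ,r)\,dr\doteq\int_{\mathfrak p^\circ+\mathfrak z^\circ}(W'\varphi)(ge^r)\,\psi(d^\circ,r)\,dr.$$
Since $L^\circ N^\circ\subset LN\cap P_b$, this is the defining relation (2.4) for $M_{12}$. Hence
$$W'\tilde\varphi\doteq U^\circ W'\varphi\quad\text{along } gM_{12}.\tag{3.8}$$

The set of $g$ satisfying (3.8) is stable under right multiplication by $M_{12}$. It is also stable under two unipotent subgroups of $M$. The first is $\exp\mathfrak m_{b=1}$. The second is generated by the vectors with $b=0$ and $h_1>0$ that commute with $f_1$. Both are normalized by $M_{12}$, and each acts on $W'\varphi$ and $W'\tilde\varphi$ by one and the same $M_{12}$-invariant character.

Every vector of $\mathfrak m$ with $b=0$ and $h>0$ commutes with $f_1$. So the Lie algebras of these three groups and of $LN\cap P_b$ span that of $M\cap P_b$. Consequently (3.8) holds for almost all $g\in M\cap P_b$, and by density for all $\varphi$.

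The remaining Fourier transform, over $\mathfrak a_2$, commutes with $U^\circ$ because $M_{12}$ centralizes $\mathfrak a_2$. The positive constant equals $1$ by unitarity. Thus $U_{12}$ is $[\varepsilon]^{-u_2}U^\circ$ followed by right translation by $(w^\circ)^{-1}$.

If the letters $1,2$ occupy the last two positions, the mirror argument applies with $d=f_2+d^\circ$. The group $M_{12}$, its inducing character and $d^\circ$ are the same. So is $\varepsilon$, because $w^\circ$ commutes with $w_1$ and $w_2$. This proves the assertion of Step 3.

**Step 4. The product formula.** Let $\mathcal A_{ij}$ be the standard intertwining integral over $\exp\mathfrak k_{ji}$ for the representations $\operatorname{Ind}_{S_\sigma\cap K}^K\chi_K$. We use the following facts [11], applied on each connected component of $K$. These integrals converge on an open set of complex parameters, continue meromorphically, and do not vanish identically. Their product along a sequence of parabolic subgroups in which no root changes sign twice is the integral joining the ends of the sequence. In particular,
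$$\mathcal A_{23}\mathcal A_{13}\mathcal A_{12}=\mathcal A_{12}\mathcal A_{13}\mathcal A_{23}.$$

For a dense set of unitary parameters each $\mathcal A_{ij}$ is finite and nonzero. By the irreducibility proved in Section 2.2, it is then a nonzero multiple of $U_{ij}$. By Step 3 the same three multiples occur on both sides, so they cancel. This proves (3.3) for those parameters. By (2.3) the $\mathbb U_k$ are strongly continuous in the parameters, so (3.3) holds for all unitary parameters.

### 3.3 Yang–Baxter equation

By (a), (b) and (3.3), every permutation of the letters of a word defines a unitary operator, independently of its decomposition into adjacent transpositions. In view of (2.1), moving the word $B$ past the word $A$ gives
$$\mathbb R_{A,B}:\mathbb V_A\otimes\mathbb V_B\to\mathbb V_B\otimes\mathbb V_A,\qquad\mathbb R_{B,A}\mathbb R_{A,B}=1.$$
Inside a longer product of words it acts on these two factors only. The two ways of passing from $ABC$ to $CBA$ are the same permutation of letters. Hence
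$$(\mathbb R_{B,C}\otimes1)(1\otimes\mathbb R_{A,C})(\mathbb R_{A,B}\otimes1)=(1\otimes\mathbb R_{A,B})(\mathbb R_{A,C}\otimes1)(1\otimes\mathbb R_{B,C}).\tag{3.9}$$

Let $A+u$ be the word with all parameters shifted by $u$, so that $\mathbb V_{A+u}=\mathbb V_A$. Let $\mathsf P$ be the permutation of tensor factors, and put
$$\mathcal R_{A,B}(u)=\mathsf P\,\mathbb R_{A+u,B}.$$
Apply (3.9) to $A+u$, $B+v$, $C$. By (d), $\mathbb R_{A+u,B+v}$ differs from $\mathbb R_{A+u-v,B}$ by a phase, which occurs once on each side. This proves (1.1).

For $A=B$ the permutation is a product of transpositions of equal letters. Each of them is conjugate to an adjacent one, so (c) gives $\mathcal R_{A,A}(0)=\mathsf P$.

## 4 Factorizing operators and Drinfeld's equation

Suppose that $A$ and $B$ have the same sequence of classes. Let $\mathbb R^{(k)}$ be the operator that interchanges their $k$-th letters. Equal permutations give equal operators, so
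$$\mathbb R_{A,B}=\mathbb R^{(1)}\cdots\mathbb R^{(n)},$$
with the factors in any order. For three such words we get in the same way
$$\mathbb R^{(k)}_{12}\mathbb R^{(k)}_{23}\mathbb R^{(k)}_{12}=\mathbb R^{(k)}_{23}\mathbb R^{(k)}_{12}\mathbb R^{(k)}_{23},\qquad\mathbb R^{(k)}_{12}\mathbb R^{(j)}_{23}=\mathbb R^{(j)}_{23}\mathbb R^{(k)}_{12}\quad(j\ne k).$$
These are the relations on which the Baxter operators of [3] are based.

### 4.1 Two cominuscule varieties

Let $A=((\lambda,u_1),(-\lambda,u_2))$ and $B=((\lambda',v_1),(-\lambda',v_2))$ with $\lambda,\lambda'\ne0$. Take $a$ dominant of class $\lambda$ and $b$ antidominant of class $\lambda'$. Then $c=a+b$ is a grading element, and we put $M=Z(c)$. The operator $\mathbb R_{A,B}=\mathbb U_2\mathbb U_1\mathbb U_3\mathbb U_2$ passes through the chains
$$(0,a,0,b,0)\to(0,a,c,b,0)\to(0,b,c,a,0)\to(0,b,0,a,0).$$

For $\mathbb U_2$ the fibre is a point. It only reinterprets the restriction $\Phi(g,g)$ of $\Phi(g_1,g_2)$ as the value $F(g;1,1)$ of a function
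$$F(g;m_1,m_2)\in\operatorname{Ind}_{P_c}^G\big(I(a,\chi_1)\otimes I(b,\chi_2)\big),\qquad\chi_1=[l^a]^{u_1}[l^b]^{v_1},\quad\chi_2=[l^a]^{-u_2}[l^b]^{-v_2}.$$
Up to a phase, therefore,
$$\mathbb R_{A,B}=\operatorname{Ind}_{P_c}^G(U\otimes U),\tag{4.1}$$
where the two factors are the unitary intertwiners $I(a,\chi_1)\to I(b,\chi_1)$ and $I(b,\chi_2)\to I(a,\chi_2)$.

Let $E_i$ be the $\mathfrak g$-valued operator whose component along $z$ is the holomorphic derivative of $\Phi$ under $g_i\mapsto e^{tz}g_i$. With the bracket taken in $\mathfrak g$, put
$$J_{A,B}=s_AE_1+s_BE_2+\tfrac12[E_1,E_2],\qquad s_A=\tfrac12(u_1+u_2),\quad s_B=\tfrac12(v_1+v_2).$$
This is the form of the coproduct of the level-one Yangian generator [18]. The role of the $RLL$ relation is played by Drinfeld's equation
$$\mathbb R_{A,B}\,J_{A,B}\,\Phi=J_{B,A}\,\mathbb R_{A,B}\,\Phi.\tag{4.2}$$
We prove it on the open $G$-orbit, for smooth $\Phi$ with compact support in that orbit. The antiholomorphic equation is proved in the same way.

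Normalize root vectors by $(e_\alpha,e_{-\alpha})=1$, and let $\partial(z)$ be the right holomorphic derivative. Let $D_{10},D_{01},D_+,D_-$ be the sums $\sum e_\alpha\,\partial(e_{-\alpha})$ over the roots of $(a,b)$-degree $(1,0)$, $(0,1)$, $(1,-1)$, $(-1,1)$. They act on $\Phi(g,g)$, and a superscript $i$ means that only $g_i$ is differentiated.

Let $\rho$ be half the sum of the roots $\alpha$ of degree $(1,-1)$. Their root spaces form the top component of the grading by $a-b$, which is irreducible under $Z(a,b)$. So $r=(\alpha,\rho)$ is the same for all of them. Put $\sigma=u_1-u_2-h^\vee/2$ and $\tau=v_1-v_2-h^\vee/2$, where $h^\vee$ is the dual Coxeter number. At the point $(g,g)$, omitting an overall $\operatorname{Ad}g$, we have
$$E_1=\sigma a+D_{10}+D_+,\qquad E_2=\tau b+D_{01}+D_-,$$
$$[E_1,E_2]=\tau D_+-\sigma D_-+[D^1_{10},D^2_-]+[D^1_+,D^2_{01}]+[D^1_+,D^2_-].$$
Commuting derivatives that act on the same argument, and using equivariance, gives
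$$[D_{10},D_-]=[D^1_{10},D^2_-]+[2\rho,D_{01}],\qquad[D_{01},D_+]=-[D^1_+,D^2_{01}]-[2\rho,D_{10}],$$
$$[D_+,D_-]=[D^1_+,D^2_-]+2\tau\rho.$$

Let $Y_1,Y_2$ be the $\mathfrak m$-valued generators acting on the variables $m_1,m_2$ of $F$, defined like the $E_i$. Let $D_c=D_{10}+D_{01}$ act on $g$. At the point $(g;1,1)$ the same computation gives
$$Y_1=\kappa_1+D_+,\qquad Y_2=\kappa_2+D_-,\qquad\kappa_1=u_1a+v_1b-\rho,\quad\kappa_2=-u_2a-v_2b+\rho,$$
$$[Y_1,Y_2]=[D_+,D_-]+(v_2-u_2+r)(2\rho-D_+)-(u_1-v_1-r)D_-,$$
$$[Y_1-Y_2,D_c]=[\kappa_1-\kappa_2,D_c]-[D_{01},D_+]+[D_{10},D_-].$$

Comparing the two sets of formulae term by term, we obtain
$$J_{A,B}=\operatorname{Ad}g\Big(\tfrac12[Y_1-Y_2,D_c]+\tfrac12[Y_1,Y_2]+k_1Y_1+k_2Y_2+\zeta\Big),\tag{4.3}$$
where
$$k_1=\tfrac12(u_1+v_1+r)-\tfrac14h^\vee,\qquad k_2=\tfrac12(u_2+v_2-r)+\tfrac14h^\vee,$$
$$\zeta=-\tfrac12(u_1v_1-u_2v_2)\,c+s_A(\rho-ra)-s_B(\rho+rb).$$

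The element $\zeta$ is central in $\mathfrak m$. So (4.3) is $M$-covariant and holds at all points $(g;m,m)$, that is, on the whole open orbit. Interchanging $A$ and $B$ means $a\leftrightarrow b$, $u_i\leftrightarrow v_i$ and $\rho\to-\rho$. This leaves $k_1$, $k_2$ and $\zeta$ unchanged. The operator (4.1) preserves smoothness of $F$ and commutes with $Y_1$, $Y_2$ and $D_c$. Equation (4.2) follows, and the Theorem is proved.

### 4.2 Examples

**$SL(N,\mathbb C)$.** Take two words of $N$ letters, all of class $1\in\mathbb Z/N$. Then $X_A$ and $X_B$ are full flag varieties. For $k\ne N$ the fibre of $\mathbb U_k$ is a projective line, and (2.3) is the multiplier $[\xi]^{u_k-u_{k+1}}$. The operator $\mathbb U_N$ multiplies by a power of the pairing between the hyperplane of one flag and the line of the other. Up to phases and the labelling of parameters, these are the operators of [3].

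**Jordan algebras.** Let $\lambda=\lambda'=-\lambda$. Then $c=0$, $\mathfrak p=\mathfrak q=0$, and the big cell of $G/P$ is a simple Jordan algebra. The function $\Delta$ is its determinant:

| $G$ | coordinate $z$ | $\Delta(z)$ |
|---|---|---|
| $SL(2n,\mathbb C)$ | $n\times n$ matrix | determinant |
| $Spin(n+2,\mathbb C)$ | vector in $\mathbb C^n$ | quadratic form |
| $Sp(2n,\mathbb C)$ | symmetric $n\times n$ matrix | determinant |
| $Spin(4n,\mathbb C)$ | skew $2n\times2n$ matrix | Pfaffian |
| $E_7$ | element of the Albert algebra | cubic norm |

Up to a phase, (4.1) becomes
$$\mathbb R_{A,B}=[\Delta(z_1-z_2)]^{u_1-v_2}\,[\Delta(\partial_1)]^{u_1-v_1}\,[\Delta(\partial_2)]^{u_2-v_2}\,[\Delta(z_1-z_2)]^{u_2-v_1},$$
where the middle factors are Fourier multipliers. The second row of the table is the complex counterpart of the scalar operator of [5].

**$E_6$.** For two copies of the Cayley plane, (4.1) acts along the fibres of the map sending two generic points to the octonionic line through them. Each fibre is birational to a product of two eight-dimensional quadrics. The three-letter word of classes $(1,1,1)$ in $\mathbb Z/3$ gives a solution on the 24-dimensional variety of incident points and lines. It is the octonionic analogue of the $SL(3,\mathbb C)$ operator.

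## 5 Summary

To every word we have attached a unitary representation of $G$, and to every permutation of its letters a unitary intertwining operator. Exchanging two words solves the YBE as an identity between unitary operators. This extends the $\mathcal R$-operator of [3], with its factorization, from $SL(N,\mathbb C)$ to types $B$, $C$, $D$, $E_6$ and $E_7$, and to products of representations on different varieties.

The construction needs minuscule coweights, so it gives nothing for $G_2$, $F_4$ and $E_8$. Outside type $A$ it does not cover the principal series induced from a Borel subgroup. Equation (4.2) was proved for two-letter words only. We have not studied the traces of products of the operators $\mathbb R^{(k)}$, which are the natural candidates for the Baxter operators of these spin chains.
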